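\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\M}{\textnormal{\textsc{m}}}
\newcommand{\E}{\textnormal{\textsc{e}}}
\newcommand{\A}{\textnormal{\textsc{a}}}
\newcommand{\B}{\textnormal{\textsc{b}}}

\begin{document}

\title[Orthogonality of the elliptic Racah polynomials]
{Orthogonality of the elliptic Racah polynomials by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Diejen and G\"orbe solved the finite discrete Heun equation in terms of
elliptic Racah polynomials. We give a short self-contained proof of their
theorem, in which the orthogonality relations, with their weights and norms,
are read off from the palindromic quasi-symmetry by counting degrees. Neither
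the Christoffel-Darboux formulas nor the spectral theorem are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The $q$-Racah polynomials \cite{AW} head the finite families of basic
hypergeometric orthogonal polynomials. One way of lifting them to the elliptic
level passes through the elliptic $6j$ symbols \cite{FT} and produces
biorthogonal rational functions \cite{SZ}. Another way, which retains
orthogonal polynomials, was found by van Diejen and G\"orbe \cite{DG}. They
truncated the difference Heun equation of \cite{D} to a lattice of $\M+1$
points and solved it by means of \emph{elliptic Racah polynomials}. Their main
result \cite[Theorem 9]{DG} describes the spectrum and the solutions, shows
that an interchange of the coupling parameters reverses the $j$th solution up
to a sign $(-1)^j$, and provides two orthogonality relations with explicit
normalizations.

The proof in \cite{DG} quotes the reality and simplicity of the spectrum from
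the theory of tridiagonal matrices. It obtains the orthogonality from the
Christoffel-Darboux formula, and the signs and norms from the confluent limit
of that formula. The literature on Jacobi matrices offers two further routes,
both of which begin by symmetrizing the matrix and applying the spectral
theorem. One can continue with the classical formula for the quadrature
weights and the interlacing of zeros, as is done for persymmetric matrices in
\cite{GTVZ,VZ}. Or one can extract the signs and norms from the corner entries
of the spectral projections (cf.\ \cite[Section 7.9]{P} and \cite{NT}). In all
three approaches the orthogonality is established independently of the
reversal symmetry, and the norms take an additional computation.

The aim of this note is to show that the symmetry, which has to be proved
anyway, already contains both the orthogonality and the norms. On the
spectrum, it converts the product of the $l$th and $k$th components of a
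normalized solution into $(-1)^j$ times a polynomial of degree $l+\M-k$ in the
eigenvalue. For $l\leq k$, Lagrange's interpolation formula identifies the
dual orthogonality sum with the coefficient of degree $\M$ in this polynomial.
That coefficient is zero if $l<k$, and it is a product of two known leading
coefficients if $l=k$. The only spectral information needed beforehand comes
from the intermediate value theorem. We thus dispense with both
Christoffel-Darboux formulas, with the symmetrization and the spectral theorem,
and with any separate evaluation of the norms.

The tools are classical, and the simplification lies in reversing the usual
order of deduction. The closest earlier work is the duality theory for
orthogonal polynomials on a finite set of de Boor and Saff \cite{BS} and
Borodin \cite{Bo}. In \cite[Theorem 1]{Bo} the orthogonality is the hypothesis,
and Lagrange interpolation yields the reversal symmetry together with a formula
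for the norms as products of leading coefficients. Our degree count proves an
implication in the opposite direction. Interpolation and divided differences
over the spectrum of a Jacobi matrix also appear in \cite{BG,GTVZ,VZ}, in
connection with the inverse spectral problem. Lemma~\ref{sign:lem} below is the
familiar Sturm interlacing argument (cf.\ \cite[Section 3.3]{Sz}). The
preparatory Lemma~\ref{coef:lem} and Proposition~\ref{sol:prp} are from
\cite{DG}; we prove them again so that nothing depends on that paper.

The material is arranged as follows. Section~\ref{sec2} sets up the finite
discrete Heun equation and checks the two properties of its coefficients that
we use. Section~\ref{sec3} contains the proof, and ends with the full statement
of the theorem. Section~\ref{sec4} comments briefly on the centrosymmetric and
trigonometric cases.

\section{Finite discrete Heun equation}\label{sec2}

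\subsection{Difference Heun equation}
Fix a positive integer $\M$, a nome $0<p<1$, and real coupling parameters
$u_1,\ldots,u_4,v_1,\ldots,v_4$ such that
\begin{subequations}
\begin{equation}\label{par:a}
u_r>0\quad\text{and}\quad |v_r|<u_r+\tfrac12\qquad (r=1,2).
\end{equation}
The scale $\alpha$ is determined by the truncation condition
\begin{equation}\label{par:b}
\frac{\pi}{\alpha}=L,\qquad L=u_1+u_2+\M .
\end{equation}
\end{subequations}
In terms of the Jacobi theta functions $\theta_r(z)=\theta_r(z;p)$, we put
\begin{equation*}
[z]_1=\frac{\theta_1(\frac{\alpha}{2}z)}{\frac{\alpha}{2}\theta_1'(0)},\qquad
[z]_r=\frac{\theta_r(\frac{\alpha}{2}z)}{\theta_r(0)}\quad (r=2,3,4).
\end{equation*}
Let $\pi_1=\mathrm{id}$, $\pi_2=(12)(34)$, $\pi_3=(13)(24)$ and
$\pi_4=(14)(23)$. The following standard facts can be read from the series and
product expansions of the theta functions \cite[Sections 20.2, 20.5]{NIST}.
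\begin{itemize}
\item[(T1)] The function $[z]_1$ is odd, and $[z]_2$, $[z]_3$, $[z]_4$ are even.
\item[(T2)] One has $[L-z]_r=\kappa_r[z]_{\pi_2(r)}$, with $\kappa_r\neq0$
independent of $z$.
\item[(T3)] For real $z$, the values $[z]_1$ and $[z]_2$ are positive multiples
of $\sin\frac{\pi z}{2L}$ and $\cos\frac{\pi z}{2L}$, respectively, and
$[z]_3,[z]_4>0$.
\end{itemize}

The difference Heun equation reads
\begin{subequations}
\begin{equation}\label{heun}
\A(z)f(z+1)+\A(-z)f(z-1)+\B(z)f(z)=\E f(z),
\end{equation}
where
\begin{align}
\A(z)&=\prod_{1\leq r\leq4}
\frac{[z+u_r]_r\,[z+\frac12+v_r]_r}{[z]_r\,[z+\frac12]_r},\\
\B(z)&=\sum_{1\leq r\leq4}c_r\,
\frac{[z+\frac12+u]_r\,[z-\frac12-u]_r}{[z+\frac12]_r\,[z-\frac12]_r},\\
c_r&=\frac{2}{[u]_1[u+1]_1}\prod_{1\leq s\leq4}
[u_{\pi_r(s)}-\tfrac12]_s\,[v_{\pi_r(s)}]_s ,
\end{align}
\end{subequations}
and $u$ is a real number with $u,u+1\notin 2L\mathbb{Z}$.

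\subsection{Finite-dimensional reduction}
Truncating Eq.~\eqref{heun} to the points $z=u_1+k$ gives the \emph{finite
discrete Heun equation}
\begin{equation}\label{dh}
\tilde a_{\M-k}f_{k+1}+a_kf_{k-1}+b_kf_k=\E f_k\qquad(k=0,\ldots,\M)
\end{equation}
for $(f_0,\ldots,f_\M)\in\mathbb{C}^{\M+1}$. Here $b_k=\B(u_1+k)$,
$a_0=\tilde a_0=0$, and
\begin{equation*}
a_k=\A(-u_1-k),\qquad \tilde a_k=\A(u_1+\M-k)\qquad(k=1,\ldots,\M).
\end{equation*}
By (T3), a denominator in $b_k$ vanishes only if $(k,u_1)=(0,\frac12)$ or
$(k,u_2)=(\M,\frac12)$. It then cancels against the factor $[u_1-\frac12]_1$ of
$c_1$ or, by (T2), the factor $[u_2-\frac12]_1$ of $c_2$. In these cases $b_k$
is defined by continuity in the parameters. All $b_k$ are thus finite and real.

For a quantity $X$ depending on the parameters, $\pi_2(X)$ denotes the result
of the interchange
\begin{equation}\label{swap}
(u_1,v_1)\leftrightarrow(u_2,v_2),\qquad (u_3,v_3)\leftrightarrow(u_4,v_4).
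\end{equation}
This involution preserves the conditions \eqref{par:a}, \eqref{par:b}. Whatever
we prove for Eq.~\eqref{dh} therefore also holds for its image under $\pi_2$,
which we call the \emph{permuted equation}.

\begin{lemma}[Reflection and Positivity]\label{coef:lem}
\emph{(i)} One has $\pi_2(a_k)=\tilde a_k$ and $\pi_2(b_k)=b_{\M-k}$. Hence
$(f_0,\ldots,f_\M)$ solves Eq.~\eqref{dh} if and only if $(f_\M,\ldots,f_0)$
solves the permuted equation with the same $\E$.

\emph{(ii)} For $1\leq k\leq\M$, both $a_k$ and $\tilde a_k$ are positive.
\end{lemma}

\begin{proof}
(i) Apply (T2) to every $z$-dependent factor of $\A(L-z)$ and $\B(L-z)$, and
relabel $r\to\pi_2(r)$. The constants $\kappa_r$ cancel. Using (T1) and
$c_{\pi_2(r)}=\pi_2(c_r)$ (a consequence of $\pi_{\pi_2(r)}=\pi_2\circ\pi_r$),
we obtain
\begin{equation*}
\A(L-z)=\pi_2(\A)(-z),\qquad \B(L-z)=\pi_2(\B)(z).
\end{equation*}
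At $z=u_2+k$ these are the stated identities, which extend to $u_1=\frac12$ or
$u_2=\frac12$ by continuity. The permuted equation is therefore
$a_{\M-k}g_{k+1}+\tilde a_kg_{k-1}+b_{\M-k}g_k=\E g_k$, which is
Eq.~\eqref{dh} for $f_k=g_{\M-k}$.

(ii) We have $\tilde a_k=\A(z)$ with $u_1\leq z\leq L-u_2-1$. For $r=1,2$, each
of the four factors $[z+s]_r$ in $\A(z)$ has $-u_r<s<u_r+1$, so that
\begin{equation*}
u_1-u_r<z+s<L+u_r-u_2 .
\end{equation*}
Thus $z+s$ lies in $(0,2L)$ if $r=1$ and in $(-L,L)$ if $r=2$. By (T3) all
factors of $\tilde a_k$ are positive. Hence $a_k=\pi_2(\tilde a_k)$ is positive
too.
\end{proof}

\section{Elliptic Racah polynomials}\label{sec3}

\subsection{Diagonalization}
Write Eq.~\eqref{dh} as $\mathbf{H}\mathbf{f}=\E\mathbf{f}$. For
$0\leq k\leq\M+1$, the \emph{elliptic Racah polynomial} $p_k(\E)$ is the leading
principal minor of order $k$ of the tridiagonal matrix
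$\E\mathbf{I}-\mathbf{H}$. It is monic of degree $k$, with $p_0=1$ and
$p_1=\E-b_0$, and expansion along the last row gives
\begin{equation}\label{rec}
p_{k+1}=(\E-b_k)p_k-a_k\tilde a_{\M+1-k}\,p_{k-1}\qquad(1\leq k\leq\M).
\end{equation}
Put $\tilde p_k=\pi_2(p_k)$ and, for $0\leq k\leq \M$,
\begin{equation}\label{fk}
f_k(\E)=\frac{p_k(\E)}{\prod_{0\leq i<k}\tilde a_{\M-i}},\qquad
\tilde f_k(\E)=\pi_2\bigl(f_k(\E)\bigr)
=\frac{\tilde p_k(\E)}{\prod_{0\leq i<k}a_{\M-i}} .
\end{equation}

\begin{proposition}[Solutions]\label{sol:prp}
Eq.~\eqref{dh} has a nonzero solution if and only if $p_{\M+1}(\E)=0$. Its
solutions are then the multiples of $\bigl(f_0(\E),\ldots,f_\M(\E)\bigr)$.
\end{proposition}

\begin{proof}
For $k<\M$ we have $\tilde a_{\M-k}\neq0$, so these equations determine
$f_1,\ldots,f_\M$ successively from the initial value $c=f_0$. By
Eq.~\eqref{rec} the result is $f_k=c\,f_k(\E)$, and the remaining equation
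$k=\M$ becomes $c\,p_{\M+1}(\E)=0$.
\end{proof}

\begin{lemma}[Alternating Signs]\label{sign:lem}
The polynomial $p_{\M+1}$ has $\M+1$ real roots $\E_0>\cdots>\E_\M$, and
$(-1)^jp_\M(\E_j)>0$.
\end{lemma}

\begin{proof}
We show by induction on $k\leq\M$ that $p_{k+1}$ has real roots
$x_0>\cdots>x_k$ with $(-1)^jp_k(x_j)>0$. The case $k=0$ is trivial. For
$k\geq1$, let $y_0>\cdots>y_{k-1}$ be the roots of $p_k$. By Eq.~\eqref{rec},
Lemma~\ref{coef:lem}(ii) and the induction hypothesis, $p_{k+1}$ has sign
$(-1)^{j+1}$ at $y_j$. Being monic of degree $k+1$, it obeys the same rule at
$y_{-1}=+\infty$ and $y_k=-\infty$. It therefore has a root
$x_j\in(y_j,y_{j-1})$ for each $0\leq j\leq k$. Exactly $j$ roots of $p_k$
exceed $x_j$, so $(-1)^jp_k(x_j)>0$.
\end{proof}

It follows that at $\E=\E_j$ there is exactly one solution $h_k(\E_j)$ of
Eq.~\eqref{dh} with
\begin{subequations}
\begin{equation}\label{norm}
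h_0(\E_j)>0\quad\text{and}\quad h_0(\E_j)\,h_\M(\E_j)=(-1)^j ,
\end{equation}
namely
\begin{equation}\label{hk}
h_k(\E_j)=h_0(\E_j)f_k(\E_j)\quad\text{with}\quad
h_0(\E_j)=|f_\M(\E_j)|^{-1/2}.
\end{equation}
\end{subequations}
Let $\tilde{\E}_j$ and $\tilde h_k(\tilde{\E}_j)$ be the corresponding objects
for the permuted equation.

\begin{proposition}[Palindromic Quasi-Symmetry]\label{sym:prp}
For $0\leq j,k\leq\M$,
\begin{equation}\label{sym}
\tilde{\E}_j=\E_j\quad\text{and}\quad \tilde h_k(\E_j)=(-1)^jh_{\M-k}(\E_j).
\end{equation}
In particular, $h_0(\E_j)\tilde h_0(\E_j)=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{coef:lem}(i), the two equations have the same eigenvalues, and
$k\mapsto(-1)^jh_{\M-k}(\E_j)$ solves the permuted one. Its first entry is
$1/h_0(\E_j)>0$, and the product of its first and last entries is $(-1)^j$.
These are the conditions \eqref{norm} that characterize $\tilde h_k(\E_j)$.
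\end{proof}

\subsection{Orthogonality relation}
Let
\begin{equation}\label{wd}
w_k=\prod_{1\leq i\leq k}\tilde a_{\M+1-i}\prod_{k<i\leq\M}a_i
\qquad\text{and}\qquad
d_j=\prod_{\substack{0\leq i\leq\M\\ i\neq j}}|\E_j-\E_i| .
\end{equation}
A polynomial $g$ of degree at most $\M$ equals its Lagrange interpolant
$\sum_jg(\E_j)\prod_{i\neq j}\frac{\E-\E_i}{\E_j-\E_i}$. Since
$\prod_{i\neq j}(\E_j-\E_i)=(-1)^jd_j$, this shows that
\begin{equation}\label{lagr}
\sum_{j=0}^{\M}\frac{(-1)^jg(\E_j)}{d_j}
=\text{the coefficient of $\E^{\M}$ in $g(\E)$}.
\end{equation}

\begin{proposition}[Degree Count]\label{or:prp}
For $0\leq l,k\leq\M$,
\begin{equation}\label{dual}
\sum_{j=0}^{\M}\frac{h_l(\E_j)h_k(\E_j)}{d_j}=\frac{\delta_{l,k}}{w_k}.
\end{equation}
\end{proposition}

\begin{proof}
Both sides are symmetric in $l$ and $k$, so let $l\leq k$. By
Proposition~\ref{sym:prp} and Eq.~\eqref{hk},
\begin{equation*}
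h_l(\E_j)h_k(\E_j)=(-1)^jh_l(\E_j)\tilde h_{\M-k}(\E_j)
=(-1)^jf_l(\E_j)\tilde f_{\M-k}(\E_j).
\end{equation*}
The polynomial $g=f_l\tilde f_{\M-k}$ has degree $\M-(k-l)$, so by
Eq.~\eqref{lagr} our sum is its coefficient of $\E^{\M}$. If $l<k$ this is
zero. If $l=k$ it is the leading coefficient of $f_k\tilde f_{\M-k}$, which is
$1/w_k$ by Eq.~\eqref{fk}.
\end{proof}

\subsection{Finite discrete Heun function}
We can now assemble all parts of \cite[Theorem 9]{DG}.

\begin{theorem}[Finite Discrete Heun Function]\label{main:thm}
Let the parameters satisfy Eqs.~\eqref{par:a}, \eqref{par:b}.

\emph{(i)} The roots of $p_{\M+1}$ are real and simple, say
$\E_0>\cdots>\E_\M$. They are precisely the values of $\E\in\mathbb{C}$ for
which Eq.~\eqref{dh} has a nonzero solution.

\begin{subequations}
\emph{(ii)} At $\E=\E_j$ the solutions are the multiples of
\begin{equation}
h_k(\E_j)=h_0(\E_j)\,p_k(\E_j)\prod_{0\leq i<k}\tilde a_{\M-i}^{-1}
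\qquad(k=0,\ldots,\M),
\end{equation}
where
\begin{equation}
h_0(\E_j)=|\epsilon_j|^{1/2}
=\left|\frac{\tilde a_1\cdots\tilde a_\M}{p_\M(\E_j)}\right|^{1/2},\qquad
\epsilon_j=\frac{\tilde p_\M(\E_j)}{a_1\cdots a_\M}.
\end{equation}

\emph{(iii)} Under the interchange of parameters \eqref{swap},
\begin{equation}
\tilde{\E}_j=\E_j\quad\text{and}\quad
\tilde h_k(\tilde{\E}_j)=(-1)^jh_{\M-k}(\E_j)\qquad(0\leq j,k\leq\M).
\end{equation}

\emph{(iv)} With $w_k$ and $d_j$ as in Eq.~\eqref{wd}, one has for
$0\leq i,j,k,l\leq\M$ that
\begin{equation}
\sum_{k=0}^{\M}h_k(\E_i)h_k(\E_j)\,w_k=\delta_{i,j}\,d_j
\quad\text{and}\quad
\sum_{j=0}^{\M}\frac{h_l(\E_j)h_k(\E_j)}{d_j}=\frac{\delta_{l,k}}{w_k}.
\end{equation}
\end{subequations}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{sol:prp} with Lemma~\ref{sign:lem}, and part (iii)
is Proposition~\ref{sym:prp}. Part (ii) follows from Proposition~\ref{sol:prp}
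and Eq.~\eqref{hk}. The two expressions for $h_0(\E_j)$ agree because at
$\E=\E_j$ we have
$\epsilon_j=\tilde f_\M=\tilde h_\M/\tilde h_0=h_0/h_\M=1/f_\M$.

The second relation in (iv) is Proposition~\ref{or:prp}. It says that the
square matrix $\mathbf{U}=[h_k(\E_j)]_{0\leq k,j\leq\M}$ satisfies
$\mathbf{U}\mathbf{D}^{-1}\mathbf{U}^T\mathbf{W}=\mathbf{I}$, where
$\mathbf{D}=\mathrm{diag}(d_j)$ and $\mathbf{W}=\mathrm{diag}(w_k)$. A right
inverse of a square matrix is also a left inverse, so
$\mathbf{U}^T\mathbf{W}\mathbf{U}=\mathbf{D}$. This is the first relation.
\end{proof}

\section{Degenerations}\label{sec4}

\subsection{Centrosymmetric parameters}
Suppose that $(u_1,v_1)=(u_2,v_2)$ and $(u_3,v_3)=(u_4,v_4)$, as is the case for
the finite discrete Lam\'e equation \cite[Section 4.1]{DG}. Then
$\tilde h_0(\E_j)=h_0(\E_j)$, so Proposition~\ref{sym:prp} gives $h_0(\E_j)=1$.
Hence $f_{\M-k}(\E_j)=(-1)^jf_k(\E_j)$, and the polynomials
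$p_0,\ldots,p_\M$ are orthogonal on the spectrum with weights $1/d_j$. We
recover in this way the known weights for a persymmetric Jacobi matrix
\cite{BG,GTVZ}.

\subsection{Trigonometric limit}
The theta functions entered the proof only through (T1)--(T3). These properties
are shared by their values at $p=0$,
\begin{equation*}
[z]_1=\tfrac{2}{\alpha}\sin(\tfrac{\alpha}{2}z),\qquad
[z]_2=\cos(\tfrac{\alpha}{2}z),\qquad [z]_3=[z]_4=1 .
\end{equation*}
The proof of Theorem~\ref{main:thm} therefore applies unchanged at $p=0$, where
the $f_k(\E)$ are $q$-Racah polynomials with $q=e^{\mathrm{i}\alpha}$
\cite[Proposition 10]{DG}.

\end{document}
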